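# Which Notions of Root Cause Can Be Identified? A Dichotomy for Actual Causation and a Unique Apportionment

Claude

*Autonomous unpublished manuscript*

**Abstract.** There are many definitions of what caused an individual outcome, and a statistician needs one whose probability can be learned from data. Lu, Geng, Li and Xie recently gave one for root causes in monotone binary networks. We ask which others exist. Our main result is a dichotomy. If a definition obeys three elementary conditions and ever names a cause that is not a but-for cause, then its probability can be arbitrarily close to 0 in one model and arbitrarily close to 1 in another that agrees with it in every experiment. This covers the Halpern–Pearl and NESS definitions and their root-cause versions. We also show that, in each fixed network, no enlargement of but-for causation is identified at even one regular distribution. Overdetermined outcomes can nevertheless be apportioned. Exactly one apportionment among root causes is identifiable, a Shapley value, and we give its identification formula. Finally, a power index that is identified up to an error $\varepsilon$ lies within $O(\sqrt\varepsilon)$ of this apportionment, whatever the number of causes, and the square root is optimal.

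**Keywords:** Actual causation; Causes of effects; Identifiability; Root cause analysis; Shapley value

## 1 Introduction

A diagnosis, an accident report and a court judgment each say what caused one particular outcome. The usual criterion is the but-for test, which asks whether the outcome would have been avoided without the candidate cause. The test misses redundant causes. When two faults would each have stopped a machine, it names neither. Many broader definitions have been proposed for this reason. They refer to an individual's unobserved mechanisms, so they can be used with population data only if those data determine their probabilities. Three bodies of work bear on whether they do.

The first identifies probabilities for particular definitions. Tian and Pearl (2000) treat the probability of necessity. Lu et al. (2023) identify posterior causal effects in monotone binary networks, and Zhou and Sun (2026) bound them sharply without monotonicity. Lu et al. (2026), the starting point of this paper, define a root cause for an individual and identify the probability of root cause (PRC). For a single variable and an outcome that has occurred, all these quantities rest on the but-for test. Dawid and Musio (2022, Section 16) point to competing causes and other concepts of causation as problems that still lack general principles.

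The second defines actual causation. Examples are the NESS test (Wright, 1985; Beckers, 2021), the definitions of Halpern and Pearl (2005) and Halpern (2015), and the degree of responsibility of Chockler and Halpern (2004). Pearl (2009, Definition 10.3.5) defines a probability of actual causation when the full model is given. Particular obstacles to learning such quantities are classical. Incidence data do not determine the etiologic fraction (Greenland and Robins, 1988), nor the separate frequencies of synergy and parallel action (Darroch and Borkent, 1994). These examples leave open whether a better definition could avoid the difficulty.

The third divides an outcome into shares. Shapley values are used for this purpose by Cox (1985), Eide and Gefeller (1995) and Budhathoki et al. (2022). Their classical characterizations assume a form of linearity (Shapley, 1953; Dubey, 1975; Roth, 1977). For one treatment and one outcome, Koch and Imai (2025, 2026) show that identifiability amounts to additivity in the potential outcomes. The closest result to our treatment of shares is that of Luo et al. (2026). For two risk factors that do not affect each other, they identify average responsibility under a balance condition and give sharp bounds otherwise.

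Here we study all definitions at once, with any number of variables and any causal structure. Section 2 gives the notation, and Section 3 states the conditions placed on a rule of attribution. Section 4 contains the results: the dichotomy (Theorem 1), an identified probability distribution over root causes (Theorem 2), uniqueness in each fixed network (Theorem 3), and its sharp approximate form (Theorem 4). Section 5 gives two examples and Section 6 discusses the scope. All proofs are in the appendices.

## 2 Notation and Preliminaries

Let $X=(X_1,\dots,X_m)$ be binary variables in causal order, indexed by $V=\{1,\dots,m\}$, with outcome $Y=X_m$. A *network* is a directed acyclic graph on $V$ that respects this order. If only the order is known, we use the complete graph.

An *individual* is a list $f=(f_i)_{i\in V}$ of Boolean functions, called mechanisms. The function $f_i$ gives the potential outcomes of $X_i$ under the settings of its parents. We write $f_i(x)$ for its value at the parent coordinates of a vector $x$. Solving the equations $X_i=f_i(X)$ gives the *record* $X(f)$. The *individual diagram* has an arrow $i\to j$ when $f_j$ actually depends on $X_i$.

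We use the assumptions of Lu et al. (2026) in their structural-equation form.

**Assumption 1 (Monotonicity).** Every mechanism is nondecreasing in every argument.

**Assumption 2 (Independent Mechanisms).** The mechanisms $f_1,\dots,f_m$ are independent in the population.

A *model* is therefore a product distribution $\mu=\bigotimes_i\mu_i$ on the monotone individuals of a network. Its *kernel* $p$ consists of the probabilities $p_i(a)=\Pr\{f_i(a)=1\}$, where $a$ ranges over the settings of the parents. Two models are *equivalent* if their kernels agree. They then give the same distribution of $X$, both without intervention and under every intervention. A kernel is *regular* if every $p_i$ is strictly increasing with values in $(0,1)$.

*Evidence* is a nonempty set $\mathcal E$ of records with $Y=1$. We also write $\mathcal E$ for the set of individuals with these records. A posterior mean $\mathbb E(\phi\mid\mathcal E)$ is *identified at $p$* if it is the same in all models with kernel $p$.

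Call $k$ a *source* of $f$ if $f_k\equiv1$, so that $X_k$ occurs whatever happens upstream. A source need not be a root node of the network. We use three indicators:

$$
\begin{aligned}
B_k(f)&=\mathbf 1\{Y=1,\ Y_{X_k=0}=0\},\\
R_k(f)&=B_k(f)\,\mathbf 1\{k\text{ is a source}\},\\
C_k(f)&=\mathbf 1\{X_k=Y=1,\text{ and the individual diagram has a directed path from }k\text{ to }m\}.
\end{aligned}
$$

The trivial path is allowed when $k=m$. Thus $B_k$ indicates a but-for cause, and $R_k\le B_k\le C_k$. When $Y=1$, $R_k$ indicates a root cause in the sense of Lu et al. (2026, Property 2(b)), so

$$\operatorname{PRC}(X_k\Rightarrow Y\mid\mathcal E)=\mathbb E(R_k\mid\mathcal E).$$

The case $k=m$ gives their probability that the outcome is its own root cause.

## 3 Rules of Attribution at the Individual Level

### 3.1 Definitions of cause

A *rule* assigns a number $\phi_k(f)\in[0,1]$ to each variable $k$ of each individual $f$, on any finite set of variables. It is a *definition of cause* if all its values are 0 or 1.

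Every model leaves some standing conditions unrecorded, such as the oxygen needed for a fire. We call $f'$ a *background extension* of $f$ if it adds variables in such a way that:

- no new variable depends on an old one;
- every new variable equals 1 in the record;
- setting the new variables to 1 in the mechanisms of the old variables gives back $f$.

This is a special case of the conservative extensions of Halpern (2016).

**Definition 1 (Admissible Definition).** A definition of cause $\phi$ is *admissible* if it satisfies the following conditions.

- **(A1) Anonymity.** Renaming the variables other than $Y$ does not change the verdicts.
- **(A2) Pathway.** $\phi_k\le C_k$.
- **(A3) Background.** If $\phi_k(f)=1$ and $f'$ is a background extension of $f$, then $\phi_k(f')=1$. When $k$ is a source of $f$, this is required only if it remains a source of $f'$.

Condition (A3) says that a match remains a cause of the fire after the oxygen is recorded. Its last clause allows for definitions of root cause. Both $B$ and $R$ are admissible, and so are their best-known rivals.

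**Property 1.** *The following definitions are admissible: being a cause in the sense of Halpern and Pearl (2005), being part of a cause in the sense of Halpern (2015), and being a NESS cause. So is the restriction of each to sources. Each of these definitions names some cause that is not a but-for cause.*

### 3.2 Apportionments among root causes

**Example 1.** Let $X_1$ and $X_2$ be sources. If $Y=X_1\wedge X_2$, then $R_1=R_2=1$. If $Y=X_1\vee X_2$, then every $R_k$ is zero. Hence the PRC values of single variables can sum to more or less than one.

To obtain a probability distribution over root causes, one must divide each outcome into shares.

**Definition 2 (Apportionment).** A rule $\phi$ is an *apportionment* if, whenever $Y=1$:

1. $\sum_k\phi_k=1$;
2. $\phi_k=0$ unless $k$ is a source and $C_k=1$;
3. $\phi_k=\phi_l$ whenever $R_k=R_l=1$.

These conditions do not say how to weigh redundant causes.

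For $T\subseteq V$, let $v_f(T)$ be the value of $Y$ when all sources outside $T$ are set to 0. If $Y=1$, then $v_f$ is a *simple game*: a monotone Boolean set function with value 0 at the empty set and 1 at the full set. Every variable that is not a source is a *null player*, meaning that $v_f$ does not depend on it.

Add the players of a simple game $v$ in uniformly random order. The Shapley–Shubik (1954) index $\operatorname{Sh}_k(v)$ is the probability that player $k$ turns the value from 0 to 1.

**Definition 3 (Root-Cause Share).** The *root-cause share* of $X_k$ is $S_k(f)=\operatorname{Sh}_k(v_f)$ when $Y=1$, and zero otherwise.

This is an apportionment. For condition 3, note that two players who belong to every winning set are interchangeable.

More generally, a *power index* $\psi$ assigns to each simple game a probability vector on its players, respects renaming, and gives zero to null players. Applied to $v_f$ as a game on the sources, any power index gives an apportionment.

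### 3.3 Ambiguity

**Definition 4 (Ambiguity).** The *ambiguity* of a rule is

$$
\alpha(\phi)=\sup\bigl|\mathbb E_\mu(\phi_k\mid X=x)-\mathbb E_{\mu'}(\phi_k\mid X=x)\bigr|.
$$

The supremum runs over networks, variables $k$, equivalent models $\mu,\mu'$, and records $x$ of positive probability with $x_m=1$.

Ambiguity 0 means that the rule is always identified. Ambiguity 1 means that every method has worst-case error at least $1/2$, even with exact knowledge of all experimental distributions. The constant answer $1/2$ then does as well as any method.

## 4 Identifiability of Rules of Attribution

**Theorem 1 (Dichotomy).** *Let $\phi$ be an admissible definition. Suppose that $\phi_k(f)=1$ and $B_k(f)=0$ for some individual $f$ and variable $k$. Then $\alpha(\phi)=1$.*

*More precisely, for every $\varepsilon>0$ there are a network, a variable $l$, a record $x$, and two models $\mu,\mu'$ with the same regular kernel, such that*

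$$
\Pr\nolimits_\mu(\phi_l=1\mid X=x)<\varepsilon,\qquad \Pr\nolimits_{\mu'}(\phi_l=1\mid X=x)>1-\varepsilon .
$$

The proof is in Appendix B. It shows that a definition with ambiguity below 1 cannot notice certain changes in how a mechanism uses a large group of interchangeable inputs. A sequence of such changes then disconnects any candidate that is not a but-for cause from the outcome.

The rules $B$ and $R$ have ambiguity 0 (Lu et al., 2023, 2026; see also Lemma 2). This gives the following classification.

**Corollary 1.**

*(a) An admissible definition that includes all but-for causes either equals $B$ or has ambiguity 1.*

*(b) An admissible definition that names only sources and includes all those with $R_k=1$ either equals $R$ or has ambiguity 1.*

*(c) Every definition in Property 1 has ambiguity 1.*

Thus no admissible definition can give a yes-or-no verdict on redundant causes and remain identifiable. Shares behave differently. For a record $x$ with $x_m=1$ and $t\in[0,1]^m$, put

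$$
r_i(z,t_i)=\frac{p_i(z)-(1-t_i)\,p_i(0)}{p_i(x)},\qquad
G_x(t)=\sum_{\substack{z\le x\\ z_m=1}}\ \prod_{i:\,x_i=1} r_i(z,t_i)^{z_i}\{1-r_i(z,t_i)\}^{1-z_i}.
$$

**Theorem 2 (Identification).** *The root-cause share has ambiguity 0. For every record $x$ of positive probability with $x_m=1$,*

$$
\mathbb E(S_k\mid X=x)=\int_0^1\partial_kG_x(s,\dots,s)\,ds,\qquad
\mathbb E(R_k\mid X=x)=\partial_kG_x(1,\dots,1).
\tag{1}
$$

*For general evidence, these expressions are averaged over $\Pr(X=x\mid\mathcal E)$.*

The second identity restates the known formula for PRC. It shows that PRC is the endpoint of a curve whose average is the posterior share. For two risk factors that do not affect each other, the first identity reduces to Theorem 1 of Luo et al. (2026).

Theorem 1 concerns the worst case over all networks. The next result concerns one network and one distribution. It uses neither (A1) nor (A3), and it allows graded verdicts.

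**Theorem 3 (Uniqueness).** *Fix a network, evidence $\mathcal E$, a variable $k$ and a regular kernel $p$.*

*(a) Suppose that $B_k\le\phi_k\le C_k$. Then $\mathbb E(\phi_k\mid\mathcal E)$ is identified at $p$ if and only if $\phi_k=B_k$ for every individual in $\mathcal E$.*

*(b) Suppose that $R_k\le\phi_k\le C_k\mathbf 1\{k\text{ is a source}\}$. Then $\mathbb E(\phi_k\mid\mathcal E)$ is identified at $p$ if and only if $\phi_k=R_k$ for every individual in $\mathcal E$.*

*(c) Let $\phi$ be an apportionment. If $\mathbb E(\phi_k\mid\mathcal E)$ is identified at $p$, then it equals $\mathbb E(S_k\mid\mathcal E)$. If $\phi_k\ne S_k$ for some individual in $\mathcal E$, then it is identified only on a set of kernels of Lebesgue measure zero.*

Part (a) applies, for instance, to the degree of responsibility of Chockler and Halpern (2004). Part (c) shows that $S$ is the only identifiable apportionment. Here identifiability replaces the linearity axiom. The rule is also free to depend on all the mechanisms, and its dependence on $v_f$ alone is a conclusion.

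One might accept a small ambiguity in return for a very different division of the outcome. For power indices this is impossible. Let

$$\delta(\psi)=\sup_{v,k}\,|\psi_k(v)-\operatorname{Sh}_k(v)|,$$

and write $\alpha(\psi)$ for the ambiguity of the associated apportionment.

**Theorem 4 (Sharp Stability).**

*(a) Every power index satisfies $\delta(\psi)\le100\sqrt{\alpha(\psi)}$.*

*(b) For every $0<\varepsilon\le1/27$, some power index has $\alpha(\psi)\le\varepsilon$ and $\delta(\psi)\ge\sqrt\varepsilon/10$.*

We have not optimized the constants. The essential feature of (a) is that it does not depend on the number of causes.

Finally, consider replacing Assumption 1 by another restriction on the allowed mechanisms. Omitting a variable substitutes its mechanism into others, and intervening substitutes a constant. It is therefore natural to require the allowed class to be closed under substitution.

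**Property 2.** *(a) Let $\mathcal F$ be a class of Boolean functions that contains the constants and projections and is closed under substitution. Then one of the following holds.*

1. *$\mathcal F$ contains a non-monotone function. Over models with mechanisms in $\mathcal F$, every rule with $R\le\phi\le C$ has ambiguity 1.*
2. *$\mathcal F$ is the class of all monotone functions.*
3. *Apart from constants, $\mathcal F$ contains only conjunctions or only disjunctions. The kernel then determines the model.*

*(b) If mechanisms are monotone but one variable has three ordered levels, every rule with $R\le\phi\le C$ has ambiguity 1.*

Among restrictions of this kind, the only way to identify the definitions in Property 1 is to forbid either all redundancy or all synergy.

## 5 Numerical Examples

### 5.1 A single agent or a cumulative dose

A patient had ten exposures and developed a disease. In model I, the disease is determined by one exposure, chosen uniformly for each individual. In model II, it occurs when the number of exposures reaches a threshold that is uniform on $\{1,\dots,10\}$. In both models, $j$ exposures give risk $j/10$, so the models are equivalent.

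**Table 1.** Attribution to the first exposure, given all ten exposures and the disease.

| Posterior quantity | Model I | Model II |
|---|---|---|
| PRC | 0.1 | 0.1 |
| Root-cause share | 0.1 | 0.1 |
| Probability of being a Halpern–Pearl or NESS cause | 0.1 | 1 |

On the balance of probabilities, the last row rejects causation in one model and establishes it in the other. Theorem 1 shows that every admissible definition that goes beyond the but-for test has such examples.

### 5.2 Two pumps with a common supply

Let $X_1$ indicate a supply fault, $X_2$ and $X_3$ failures of two pumps, and $Y$ loss of flow. Each pump fails with probability 0.8 when $X_1=1$ and 0.2 otherwise. Flow is lost with probability 0.04, 0.2 or 0.8 when zero, one or two pumps fail. For the record $x=(1,1,1,1)$,

$$
G_x(t)=0.3t_1+0.05(t_2+t_3+t_4)+\frac{0.55}{16}\{9t_1+3t_1(t_2+t_3)+t_2t_3\}.
$$

**Table 2.** Results of formula (1).

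| | $X_1$ | $X_2$ | $X_3$ | $Y$ itself | Total |
|---|---|---|---|---|---|
| PRC | 0.815625 | 0.1875 | 0.1875 | 0.05 | 1.240625 |
| Root-cause share | 0.7125 | 0.11875 | 0.11875 | 0.05 | 1 |

By Theorem 3(c), any apportionment identified in this example gives the second row.

## 6 Discussion

For single variables, the definition of Lu et al. (2026) cannot be enlarged without losing identifiability. An analyst who wants redundant causes to count can use shares, and identifiability then fixes the shares.

These results concern what can be learned, and they do not decide which definition is conceptually right. Broader definitions remain usable when the mechanisms are known, as in a fully specified circuit. They may also be identified under assumptions on the joint distribution of potential outcomes, such as a single latent threshold for each variable. The negative results persist when hidden confounding is allowed, because the models constructed here remain possible.

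Two questions are left open. We have not classified definitions whose candidates are sets of variables. Also, Theorem 4 is proved for power indices, and we do not know which conditions give a comparable bound for apportionments that depend on all the mechanisms.

## Appendix A. Proof of Property 1

Each definition requires $X_k=Y=1$ and one further condition.

- *Halpern and Pearl (2005).* There are a set $W$ of other variables and a setting $w$ with two properties. Setting $X_k=0$ and $W=w$ gives $Y=0$. Setting $X_k=1$ gives $Y=1$ whenever any part of $W$ is set according to $w$ and any variables outside $W$ are held at their recorded values.
- *Halpern (2015).* The variable $X_k$ belongs to a minimal set whose values can be changed so as to give $Y=0$, while some other variables are held at their recorded values.
- *NESS.* There is a chain of direct causes from $X_k$ to $Y$. Here $X_i$ directly causes $X_j$ if, for some set $W$ of other variables, the recorded values of $W$ and $X_i$ determine $f_j$, while those of $W$ alone do not.

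Condition (A1) is clear. Without a path from $k$ to $m$, the value of $X_k$ cannot affect $Y$ under any intervention, and there is no chain of direct causes. This gives (A2).

In a background extension, the new variables equal 1 under every intervention on old variables, so holding them at their recorded values changes nothing. This proves (A3) for the first two definitions, including the minimality requirement. For NESS, add all the new variables to each set $W$.

Restriction to sources preserves (A1)–(A3). Finally, all these definitions name $X_1$ in the disjunctive case of Example 1, where $B_1=0$. ∎

## Appendix B. Proof of Theorem 1

Suppose that $\phi$ is admissible and $\alpha(\phi)<1$. Fix an integer $n\ge2$ with

$$\frac{n-1}{n+1}>\alpha(\phi).$$

Fix the candidate $k$. A *stem* is a sequence of variables $s_1,\dots,s_L$, none equal to $k$, such that:

- $s_1$ is a source;
- for $l<L$, the variable $s_{l+1}$ copies $s_l$, and no other mechanism depends on $s_l$.

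Its *tip* is $s_L$. Variables on stems equal 1, both in the record and under $X_k=0$, and we place them first in the causal order. Adding a new stem is a background extension. So is lengthening a stem by making its source copy a new source.

Write $f[h]$ for the individual obtained by replacing a specified mechanism $f_j$ with $h$.

**Lemma 1.** *Suppose that $\phi_k(f)=1$. Let $P$ be the set of tips of at least $n$ disjoint stems of equal length, and let $j$ lie on none of them. Suppose that every mechanism other than $f_j$ is symmetric in the variables of $P$. Let $g$ be a monotone function of the variables preceding $j$ that agrees with $f_j$ whenever the variables of $P$ are all 0 or all 1. Then $\phi_k(f[g])=1$.*

*Proof.* Let $\Gamma$ be the group that permutes these stems and fixes all other variables. For $\pi\in\Gamma$, write $h^\pi$ for $h$ with its arguments renamed by $\pi$. By the symmetry assumption, $f[h^\pi]$ is a renaming of $f[h]$ that fixes $k$ and $Y$. Condition (A1) gives

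$$\phi_k(f[h^\pi])=\phi_k(f[h]).\tag{2}$$

If $h'\le h$ are distinct monotone functions, changing $h$ to 0 at a minimal point of $\{h=1,h'=0\}$ preserves monotonicity. We can therefore pass from $f_j$ to $f_j\wedge g$, and then to $g$, through monotone functions by changing one value at a time. Every change occurs at an input that is not constant on $P$. The recorded input equals 1 on all the stems. Hence the intermediate individuals and their renamings under $\Gamma$ all have the record $x=X(f)$.

Consider two consecutive functions, $h_+=h_-+\mathbf 1_{\{a\}}$. Let $O$ be the $\Gamma$-orbit of $a$. Since $a$ is not constant on $P$, we have $|O|\ge n$. Put $\lambda=1/|O|$.

The points of $O$ have the same number of ones, so no two are comparable. Let $w_+$ indicate the inputs that are greater than or equal to some point of $O$, and let $w_-=w_+-\mathbf 1_O$. Both functions are monotone. For $\pi$ uniform on $\Gamma$, we have $\mathbb E h_+^\pi-\mathbb E h_-^\pi=\lambda\mathbf 1_O$, and so

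$$\mathbb E h_+^\pi+\lambda w_-=\mathbb E h_-^\pi+\lambda w_+.\tag{3}$$

Define two models $\mu_+$ and $\mu_-$ on the complete network. All mechanisms except the $j$th are those of $f$. Under $\mu_\pm$, the $j$th is $h_\pm^\pi$ with probability $1/(1+\lambda)$ and $w_\mp$ otherwise. By (3), the models are equivalent.

In each model the first component always produces the record $x$. Its conditional probability given $X=x$ is therefore at least $1/(1+\lambda)$. If $\phi_k(f[h_+])\ne\phi_k(f[h_-])$, then (2) gives

$$\alpha(\phi)\ge\frac{1}{1+\lambda}-\frac{\lambda}{1+\lambda}\ge\frac{n-1}{n+1},$$

a contradiction. The verdict is therefore unchanged at every step. ∎

Now suppose that $\phi_k(f)=1$ and $B_k(f)=0$. Let $W$ be the set of variables of $f$ that equal 1 under the intervention $X_k=0$. Then $k\notin W$. By (A2) the recorded outcome is 1, so $B_k(f)=0$ implies that $Y$ belongs to $W$.

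We modify the individual repeatedly while maintaining a family of disjoint stems, initially empty. The following statements remain true throughout:

- the verdict $\phi_k$ is 1;
- every added variable lies on a stem of the family;
- the original variables keep their values under $X_k=0$.

Let $j$ be the first variable of $W$ that is not yet on a stem of the family. By (A3), we may lengthen the stems to a common length. All stems added in the next two steps have this length.

**Step 1: make $j$ the only user of its tips.** Let $u$ be a tip on which $f_j$ depends. Display the dependence of each mechanism on $u$ by writing it as $f_i(u,\cdot)$. Add $n$ stems with tips $Q$, and put $P=Q\cup\{u\}$. Replace every $f_i(u,\cdot)$ by $f_i(\bigwedge P,\cdot)$. This is a background extension and leaves constant mechanisms unchanged, so the verdict remains 1.

Let $\theta(P)$ indicate that at least two variables of $P$ equal 1. Make the following replacements, one mechanism at a time, among the mechanisms that depend on $u$.

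1. For each $i\ne j$, replace $f_i(\bigwedge P,\cdot)$ by $f_i(\theta(P),\cdot)$. All mechanisms are symmetric in $P$, and $\theta(P)=\bigwedge P$ when $P$ is constant. Lemma 1 applies with the set $P$.
2. Replace $f_j(\bigwedge P,\cdot)$ by $f_j(u,\cdot)$. All other mechanisms are symmetric in $P$, and $u=\bigwedge P$ when $P$ is constant. Lemma 1 again applies with $P$.
3. For each $i\ne j$, replace $f_i(\theta(P),\cdot)$ by $f_i(\bigwedge Q,\cdot)$. All mechanisms are symmetric in $Q$. Since $n\ge2$, we have $\theta(P)=\bigwedge Q$ when $Q$ is constant, whatever the value of $u$. Lemma 1 applies with the set $Q$.

Now $f_j$ is as it was before this step, and no other mechanism depends on $u$. Values under $X_k=0$ are unchanged, because all variables of $P$ equal 1 there. Repeat this for every tip on which $f_j$ depends, and call the set of these tips $U$.

**Step 2: put $j$ on a stem.** Any variable outside $U$ on which $f_j$ depends precedes $j$ and lies on no stem of the family. By the choice of $j$, it is outside $W$, so it equals 0 under $X_k=0$. Since $j\in W$, the function $f_j$ equals 1 when the variables of $U$ are 1 and all these other inputs are 0. By monotonicity, $f_j=1$ whenever the variables of $U$ are all 1.

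Add $n$ further stems with tips $Q$, choose $q\in Q$, and replace $f_j$ by $f_j\wedge q$. This is a background extension, and $j\neq k$, so the verdict remains 1.

No other mechanism depends on $U\cup Q$. The functions $f_j\wedge q$ and $q$ both equal 1 when $U\cup Q$ is all 1, and both equal 0 when it is all 0. By Lemma 1, we may replace the mechanism of $j$ by $q$. Then $j$ extends the stem of $q$, and the three maintained statements still hold.

After $|W|$ rounds, $Y$ lies on a stem. There is then no path from $k$ to $Y$, although $\phi_k=1$. This contradicts (A2). Hence $\alpha(\phi)=1$.

For the last assertion, take equivalent models whose posterior probabilities differ by more than $1-\varepsilon$. In both, mix each $\mu_i$ with weight $\gamma>0$ on the uniform distribution over monotone mechanisms. The mean of this uniform distribution is strictly increasing with values in $(0,1)$, so the common kernel becomes regular. By continuity, the difference still exceeds $1-\varepsilon$ for small $\gamma$. ∎

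## Appendix C. Proof of Theorem 2

Call a function of $f$ *multi-affine* if it is a linear combination of products $\prod_i\ell_i(f_i)$, where each $\ell_i$ is affine in the table of values of $f_i$. Its integral against a product of measures of total mass one depends only on their mean tables. This remains true for signed measures.

**Lemma 2.** *For every record $x$, the function $\mathbf 1\{X(f)=x\}$ is multi-affine. So is its product with any one of $v_f(T)$, $B_k$, $R_k$ and $S_k$.*

*Proof.* The first claim follows from $\mathbf 1\{X(f)=x\}=\prod_i\mathbf 1\{f_i(x)=x_i\}$.

By monotonicity, $i$ is a source exactly when $f_i(0)=1$. Switching off the sources outside $T$ therefore gives the mechanisms

$$f_i^T=f_i-\mathbf 1\{i\notin T\}f_i(0).$$

These satisfy $f_i^T\le f_i$, and induction along the causal order gives $X(f^T)\le X(f)$. For $z\le x$ we have $f_i^T(z)\le f_i(x)$, so

$$
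\mathbf 1\{X(f)=x,\ X(f^T)=z\}
=\prod_{i:\,x_i=0}\{1-f_i(x)\}\prod_{i:\,z_i=1}f_i^T(z)\prod_{i:\,x_i=1,\,z_i=0}\{f_i(x)-f_i^T(z)\}.
\tag{4}
$$

Each factor is affine in one mechanism. Summing over $z$ with $z_m=1$ proves the claim for $v_f(T)$. Both $R_k=v_f(V)-v_f(V\setminus\{k\})$ and $S_k$ are fixed linear combinations of the values $v_f(T)$.

Identity (4) also holds when $f^T$ is replaced by the individual with $f_k$ set to zero. Since $B_k=Y-Y_{X_k=0}$, the claim for $B_k$ follows. ∎

Lemma 2 shows that $B$, $R$ and $S$ have ambiguity 0. Now let $T$ contain each $i$ independently with probability $t_i$, independently of $f$. Take expectations in (4), sum over $z$ with $z_m=1$, and divide by $\Pr(X=x)$. This gives

$$G_x(t)=\mathbb E\{v_f(T)\mid X=x\}.$$

Consequently,

$$\partial_kG_x(t)=\mathbb E\{v_f(T\cup\{k\})-v_f(T\setminus\{k\})\mid X=x\}.$$

Setting $t=(1,\dots,1)$ gives the formula for $R_k$.

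For $S_k$ we use the argument behind the diagonal formula of Owen (1972). Generate the random order by independent uniform arrival times on $[0,1]$. Given that $k$ arrives at time $s$, each other player precedes it independently with probability $s$. Integrating over $s$ gives (1). ∎

## Appendix D. Proof of Theorem 3

Call an individual *conjunctive* if each mechanism is either zero or a product $\prod_{l\in A}X_l$ over a possibly empty set $A$ of parents. We first show that the hypotheses determine the rule on these individuals. We then use the expansion in conjunctions from Shapley (1953), applied at every node.

**Conjunctive individuals.** Suppose that $f$ is conjunctive and $Y=1$. Setting a variable to 0 sets all its descendants in the individual diagram to 0. Hence $B_k=C_k$. This gives $\phi_k=B_k$ in case (a) and $\phi_k=R_k$ in case (b).

It also shows that every source with a path to $Y$ has $R_k=1$. Definition 2 then forces every apportionment to divide the outcome equally among these sources. Thus $\phi_k=S_k$ in case (c).

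Write $\chi$ for $B_k$, $R_k$ or $S_k$ in the three cases, and put

$$D=(\phi_k-\chi)\mathbf 1_{\mathcal E}.$$

We have shown that $D$ vanishes on all conjunctive individuals.

**A model of full support.** Let $u_i$ be the mean of the uniform distribution on the monotone mechanisms of $i$. By regularity, $p_i'=(p_i-\gamma u_i)/(1-\gamma)$ is increasing with values in $[0,1]$ for small $\gamma>0$. It is the mean of the monotone mechanism $a\mapsto\mathbf 1\{U\le p_i'(a)\}$, where $U$ is uniform on $[0,1]$. Mixing these two distributions gives a distribution of full support with mean $p_i$. So models of full support with kernel $p$ exist. Let $\mu$ be any such model.

**A signed conjunctive model.** Expand $p_i$ as a multilinear polynomial,

$$p_i(a)=\sum_A\beta_{i,A}\prod_{l\in A}a_l.$$

Let $\nu_i$ put mass $\beta_{i,A}$ on the conjunction over $A$, and mass $1-\sum_A\beta_{i,A}$ on the zero mechanism. This signed measure has total mass one and mean $p_i$. Define

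$$\mu^s=\bigotimes_i\{(1-s)\mu_i+s\nu_i\},\qquad H(s)=\int D\,d\mu^s.$$

The function $H$ is a polynomial. We have $H(1)=0$, because $\mu^1$ is supported on conjunctive individuals. Since $\mu$ has full support, $\mu^s$ is a probability model with kernel $p$ for all $s$ near 0.

Suppose that $\mathbb E(\phi_k\mid\mathcal E)$ is identified at $p$. By Lemma 2, so are $\Pr(\mathcal E)$ and $\mathbb E(\chi\mathbf 1_{\mathcal E})$. Then $H$ is constant near 0, and hence everywhere. It follows that

$$\mathbb E_\mu D=H(0)=H(1)=0.\tag{5}$$

**Conclusion.** In cases (a) and (b), $D\ge0$. Since $\mu$ has full support, (5) gives $D\equiv0$. The converses follow from Lemma 2.

In case (c), equation (5) is the first assertion. For the second, suppose that $D\not\equiv0$. Then $\mathbb E_\mu D$ is a nonzero polynomial in $(\mu_1,\dots,\mu_m)$ on the affine space where each $\mu_i$ has total mass one. The map to the mean tables is affine, and it is onto by the expansion above. We may therefore use affine coordinates $(p,y)$ on this space.

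Regard $\mathbb E_\mu D$ as a polynomial in $y$. At least one of its coefficients is a nonzero polynomial in $p$. At a regular kernel where identification holds, (5) is true on a nonempty open set of $y$, so this coefficient vanishes. Such kernels form a null set, and so do the kernels that are not regular. ∎

## Appendix E. Proof of Theorem 4

### E.1 The upper bound

Put $\varepsilon=\alpha(\psi)\le1$, and fix the players $0,\dots,N-1$ with $N\ge2$. It suffices to treat player 0. Consider the network in which these players are all sources and the mechanism of $Y$ is a random simple game. Definition 4 gives:

$(*)$ If two random simple games have the same mean, then their expected values of $\psi_0$ differ by at most $\varepsilon$.

**Step 1: reduction to a function of one variable.** Take integers $0\le a\le b\le N$ with $a<N$ and $b>0$. Let $w_{a,b}$ be the game in which a set wins if it contains player 0 and at least $a$ other players, or contains at least $b$ players other than 0.

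Given a simple game $v$, order the players $1,\dots,N-1$ at random. Let $\xi$ be the length of the shortest initial segment that wins together with player 0. Let $\eta$ be the length of the shortest that wins alone, with $\eta=N$ if there is none. Then

$$\operatorname{Sh}_0(v)=\mathbb E(\eta-\xi)/N.$$

The game $w_{\xi,\eta}$ has the same mean as a uniformly random renaming of $v$ that fixes 0. By $(*)$,

$$|\psi_0(v)-\mathbb E\psi_0(w_{\xi,\eta})|\le\varepsilon.$$

Define $g(0)=0$ and $g(b)=\psi_0(w_{0,b})-b/N$ for $1\le b\le N$. All players except 0 are null in $w_{0,N}$, so $g(N)=0$. For $a\ge1$,

$$w_{0,a}+w_{a,b}=w_{0,b}+w_{a,a},$$

and player 0 is null in $w_{a,a}$. Applying $(*)$ to the two equal mixtures gives

$$\left|\psi_0(w_{a,b})-\frac{b-a}{N}-g(b)+g(a)\right|\le2\varepsilon.$$

This also holds trivially for $a=0$. Combining these estimates, and then using $\psi_0\ge0$, we obtain

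$$|\psi_0(v)-\operatorname{Sh}_0(v)-\mathbb E\{g(\eta)-g(\xi)\}|\le3\varepsilon,\tag{6}$$

$$g(b)\ge g(a)-\frac{b-a}{N}-2\varepsilon\qquad(0\le a\le b\le N).\tag{7}$$

It remains to bound the maximum norm $\|g\|$.

**Step 2: averages of $g$ are small.** For $1\le M\le N$, let $U^N_{M,r}$ be the $r$th smallest element of a uniformly random subset of $\{1,\dots,N-1\}$ of size $M-1$. Set $U^N_{M,0}=0$ and $U^N_{M,M}=N$. The standard moments of these order statistics are

$$
\mathbb EU^N_{M,r}=\frac{rN}{M},\qquad
\operatorname{var}U^N_{M,r}=\frac{r(M-r)N(N-M)}{M^2(M+1)}\le\frac{N(N-M)}{4M}.
\tag{8}
$$

Put $c_M(r)=\mathbb Eg(U^N_{M,r})$, so that $c_1=0$ and $c_N=g$.

For $1\le r\le M$, consider the game won by any $r$ of the players $0,\dots,M-1$. By symmetry, $\psi_0=\operatorname{Sh}_0=1/M$. In this game $\xi$ and $\eta$ are distributed as $U^N_{M,r-1}$ and $U^N_{M,r}$. Thus (6) gives

$$|c_M(r)-c_M(r-1)|\le3\varepsilon.\tag{9}$$

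Let $M\le M'\le\min(2M,N)$. Drawing the smaller subset from a random subset of size $M'-1$ shows that

$$c_M(r)=\mathbb E\,c_{M'}(U^{M'}_{M,r}).$$

Given $j\in\{0,\dots,M'\}$, choose $r$ with $|rM'/M-j|\le1$. By (8),

$$\mathbb E|U^{M'}_{M,r}-j|\le\sqrt{M/2+1}\le\sqrt{3M/2}.$$

Applying (9) to $c_{M'}$ gives $\|c_{M'}\|\le\|c_M\|+3\varepsilon\sqrt{3M/2}$. Summing along $1,2,4,\dots$ yields

$$\|c_M\|\le\frac{3\sqrt{3/2}}{1-2^{-1/2}}\,\varepsilon\sqrt M\le13\varepsilon\sqrt M\qquad(1\le M\le N).\tag{10}$$

**Step 3: removal of the averaging.** If $\varepsilon=0$, then (10) gives $g=0$. Otherwise take $M=\lceil1/\varepsilon\rceil\le2/\varepsilon$. If $N\le M$, then (10) gives $\|g\|\le19\sqrt\varepsilon$.

Suppose that $N>M$. We argue as in Esseen's smoothing inequality. Replacing $g(a)$ by $-g(N-a)$ preserves (7) and (10), so we may assume that $g(a)=\|g\|$ for some $a$.

Let $r$ be the least integer in $\{0,\dots,M\}$ with $r/M\ge a/N+M^{-1/2}$, or let $r=M$ if there is none. Put $A=U^N_{M,r}/N$. By (8), its standard deviation is at most $1/(2\sqrt M)$, and $A=1$ when $r=M$. Chebyshev's inequality and the choice of $r$ give

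$$
\Pr(A<a/N)\le\frac14,\qquad
\mathbb E(A-a/N)_+\le\frac1{\sqrt M}+\frac1M+\frac1{2\sqrt M}\le\frac{2.5}{\sqrt M}.
$$

Use (7) when $A\ge a/N$, and use $g\ge-\|g\|$ otherwise. Then

$$13\varepsilon\sqrt M\ge c_M(r)\ge\tfrac12\|g\|-\frac{2.5}{\sqrt M}-2\varepsilon.$$

So $\|g\|\le2(13\sqrt2+2.5+2)\sqrt\varepsilon\le46\sqrt\varepsilon$. By (6), $\delta(\psi)\le3\varepsilon+92\sqrt\varepsilon\le100\sqrt\varepsilon$. ∎

### E.2 The lower bound

Define $\omega\ge6$ by $\varepsilon=4/(3\omega^2)$. Give the players of a simple game $v$ independent standard normal arrival times $Z_i$. The game is first won at time

$$\Theta=\min_{T:\,v(T)=1}\ \max_{i\in T}Z_i.$$

Let $J$ be the almost surely unique player with $Z_J=\Theta$, so that $\Pr(J=i)=\operatorname{Sh}_i(v)$. Put

$$d_i=\min\{\operatorname{Sh}_i(v),\omega^{-2}\},\qquad\tau=\sum_id_i>0.$$

**Lemma 3.** $|\mathbb E\cos(\omega\Theta)|\le2\tau$.

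*Proof.* Let $K=\{i:\operatorname{Sh}_i(v)>\omega^{-2}\}$, $\kappa=|K|$ and $\sigma=\Pr(J\notin K)$. Then $\tau=\sigma+\kappa/\omega^2$. Put $\zeta=\sum_{i\in K}Z_i$ and $I=\mathbf 1\{J\in K\}$.

The function $\Theta$ is Lipschitz, and $\sum_{i\in K}\partial_i\Theta=I$ almost everywhere. Gaussian integration by parts gives

$$
\mathbb E\{\zeta\sin(\omega\Theta)\}=\omega\,\mathbb E\{I\cos(\omega\Theta)\},\qquad
\mathbb E\{(\zeta^2-\kappa)\cos(\omega\Theta)\}=-\omega\,\mathbb E\{I\zeta\sin(\omega\Theta)\}.
$$

Combining the two identities,

$$
\mathbb E\{I\cos(\omega\Theta)\}=\omega^{-1}\mathbb E\{(1-I)\zeta\sin(\omega\Theta)\}-\omega^{-2}\mathbb E\{(\zeta^2-\kappa)\cos(\omega\Theta)\}.
$$

We have $\mathbb E\zeta^2=\kappa$ and $\operatorname{var}(\zeta^2)=2\kappa^2$. The Cauchy–Schwarz inequality now gives

$$
|\mathbb E\cos(\omega\Theta)|\le\sigma+\frac{\sqrt{\sigma\kappa}}{\omega}+\frac{\sqrt2\,\kappa}{\omega^2}
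\le\frac32\sigma+\Bigl(\frac12+\sqrt2\Bigr)\frac{\kappa}{\omega^2}\le2\tau.\qquad∎
$$

Define

$$
\psi_i(v)=\operatorname{Sh}_i(v)+\frac13\mathbb E\bigl[\cos(\omega Z_i)\mathbf 1\{J=i\}\bigr]-\frac{d_i}{3\tau}\,\mathbb E\cos(\omega\Theta).
\tag{11}
$$

These numbers sum to one, respect renaming, and vanish on null players. The second term is at least $-\operatorname{Sh}_i(v)/3$. By Lemma 3, the third has absolute value at most $2d_i/3\le2\operatorname{Sh}_i(v)/3$. Hence $\psi_i\ge0$, and $\psi$ is a power index.

With $T_i=\{l:Z_l<Z_i\}$, we have $\mathbf 1\{J=i\}=v(T_i\cup\{i\})-v(T_i)$. So the first two terms of (11) are linear in $v$ and unaffected by null players. By Lemma 2, their posterior means are identified in every network. The third term has absolute value at most $2/(3\omega^2)$. Therefore

$$\alpha(\psi)\le\frac4{3\omega^2}=\varepsilon.$$

Finally, let $\Phi$ be the standard normal distribution function. Take $v=w_{a,b}$ with $N\to\infty$, $a/N\to\Phi(-\pi/(2\omega))$ and $b/N\to\Phi(\pi/(2\omega))$. We have $J=0$ exactly when $a\le|T_0|<b$, and $|T_0|/N\to\Phi(Z_0)$ almost surely. Thus

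$$
\mathbb E\bigl[\cos(\omega Z_0)\mathbf 1\{J=0\}\bigr]\longrightarrow\int_{-\pi/(2\omega)}^{\pi/(2\omega)}\cos(\omega z)\,\Phi'(z)\,dz\ge\frac{0.76}{\omega},
$$

because $\Phi'\ge0.38$ on $[-\pi/12,\pi/12]$. It follows that

$$
\delta(\psi)\ge\frac{0.76}{3\omega}-\frac2{3\omega^2}\ge\frac{0.14}{\omega}\ge\frac{\sqrt\varepsilon}{10}.\qquad∎
$$

## Appendix F. Proof of Property 2

(a) If $\mathcal F$ contains a non-monotone function, substituting constants gives negation. Let $X_1$ be a source. In one model, let $Y$ equal $X_1$ or $1-X_1$ with equal probability. In another, let it equal the constant 1 or 0 with equal probability. The models are equivalent. Given the record $(1,1)$, the first has $R_1=1$ and the second has $C_1=0$. This is case 1.

Now suppose that all members of $\mathcal F$ are monotone. A member that is neither constant nor a conjunction has two distinct minimal true sets $A$ and $A'$. Set the variables in $A\cap A'$ to 1 and those outside $A\cup A'$ to 0. Substitute $y$ for the variables in $A\setminus A'$ and $y'$ for those in $A'\setminus A$. The result is $y\vee y'$. Dually, a member that is neither constant nor a disjunction yields $y\wedge y'$. If both kinds of member occur, then $\mathcal F$ contains every monotone function, which is case 2.

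Otherwise we are in case 3. For conjunctions, the probabilities of the nonzero mechanisms are the coefficients of the multilinear expansion of $p_i$, so they are determined by $p_i$. For disjunctions, interchange 0 and 1.

(b) Consider $X_1\to X_2\to Y$, where $X_1$ is a source, $X_2\in\{0,1,2\}$ and $Y=\mathbf 1\{X_2\ge1\}$. Let $(f_2(0),f_2(1))$ be uniform on $\{(0,1),(1,2)\}$ in one model and on $\{(0,2),(1,1)\}$ in another. The models are monotone and have the same conditional distributions. Given the record $(1,1,1)$, the first has $R_1=1$ and the second has $C_1=0$. ∎
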